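\documentclass[a4paper,fleqn,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Fundamental groups of genus two Lefschetz fibrations]{Fundamental groups of genus two Lefschetz fibrations\,---\,the case of positive first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K43, 57K20, 14D05, 20E08.}
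\keywords{Fundamental group; Lefschetz fibration; vanishing cycle; monodromy; complex of cycles; group acting on a tree.}

\begin{abstract}
The total space of a non-trivial genus two Lefschetz fibration over the sphere is conjectured to have abelian fundamental group. We prove this for every such fibration with positive first Betti number. The fibration need not be holomorphic or have a section, and it may have any number of reducible fibres. We also show that the group is then $\Z\times A$, where $A$ is cyclic or of the form $\Z/2\times\Z/2k$ with $k$ odd. The proof uses the action of the monodromy on a tree which records the curves of the fibre that become central in the fundamental group. The case where the first Betti number vanishes is left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed oriented $4$-manifold and let $f\colon X\to S^2$ be a Lefschetz fibration whose regular fibre is a closed connected surface $\Sigma$. We assume that $f$ is relatively minimal and \emph{non-trivial}, that is, it has at least one critical point. Its vanishing cycles $c_1,\ldots,c_r$ are then essential simple closed curves of $\Sigma$, and the corresponding right-handed Dehn twists satisfy
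\begin{equation}\label{relation}
t_{c_1}\cdots t_{c_r}=1
\end{equation}
in the mapping class group of $\Sigma$. By van Kampen's theorem, the fundamental group of the complement of a regular fibre is
\begin{equation}\label{defG}
G:=\pi_1(\Sigma)\big/\langle\!\langle c_1,\ldots,c_r\rangle\!\rangle,
\end{equation}
and $\pi_1(X)$ is a quotient of $G$ (cf.~\cite[Chapter 8]{GS}). We are concerned with the restrictions that the relation (\ref{relation}) places on this group.

If the genus of $\Sigma$ is allowed to vary, there are none: every finitely presented group occurs as $\pi_1(X)$ (cf.~\cite{ABKP,Ko}). In genus one, the classification of Moishezon and Livn\'e \cite{Mo} shows that $X$ is simply connected. In genus two, the group $\Z\times\Z$ is realized by a fibration of Y.~Matsumoto \cite{Ma}, and the groups $\Z\times\Z/n$ by fibrations of B.~Ozbagci and A.~Stipsicz \cite{OS} whose total spaces have no complex structure. It has been conjectured that, in genus two, $\pi_1(X)$ is always abelian, and moreover generated by two elements. The conjecture appears in the work of M.~Korkmaz \cite{Ko}. It was recently taken up by S.~Knavel \cite{Kn}, who bounds the first Betti number $b_1(X)$. For \emph{holomorphic} fibrations with $b_1(X)>0$, the group was studied by R.~V.~Gurjar and S.~Kolte \cite{GK}. Algebro-geometric methods do not reach the general situation. For instance, a genus two fibration with $b_1(X)=1$ is never holomorphic.

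Here we prove that $\pi_1(X)$ is abelian for all non-trivial genus two Lefschetz fibrations with $b_1(X)>0$, and we give a short list containing all the groups that can occur. This falls short of the full conjecture: our argument does not apply when $b_1(X)=0$.

Let us describe the method. If $b_1(X)>0$, then the monodromy fixes a non-zero homology class of $\Sigma$. Hence it acts on the complex of cycles of M.~Bestvina, K.-U.~Bux and D.~Margalit \cite{BBM}. In genus two this complex is a tree, and it was used in \cite{BBM} to recover Mess's description of the Torelli group. We modify the tree according to which curves are \emph{central} in $G$. The action on the new tree allows us to group some factors of (\ref{relation}) together. If $G$ is not abelian, the product of such a group of factors turns out to be a non-trivial multitwist about central curves, subject to a positivity condition. The process can then be repeated until a single non-trivial factor is left, which is absurd.

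\begin{notation}
From now on $\Sigma$ has genus two. We write $\Mod(S)$ for the mapping class group of a compact oriented surface $S$, the boundary being fixed pointwise. A \emph{curve} of $\Sigma$ is an isotopy class of essential simple closed curves, and two curves are \emph{disjoint} if their geometric intersection number is zero. A \emph{multitwist} is a product of powers of twists about distinct, pairwise disjoint curves. Its \emph{support} is the set of those curves which have a non-zero exponent.

We set $H:=H_1(\Sigma;\Z)$ and write $[c]$ for the class of a curve $c$, defined up to sign if $c$ is not oriented. The sign of the intersection form $\langle\cdot,\cdot\rangle$ is chosen so that $t_c(y)=y+\langle y,[c]\rangle[c]$ for $y\in H$.

A \emph{triple} is a set of three distinct, pairwise disjoint, non-separating curves. Any two of their classes form a basis of the same primitive Lagrangian subgroup of $H$, which we call the \emph{span} of the triple. For suitable orientations, the third class is the sum of the other two. Our reference for mapping class groups is \cite{FM}.
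\end{notation}

\section{Dehn twists, parabolic elements and the tree of cycles}\label{sect-tools}

\subsection{Multitwists and positive products}
We shall use the following well-known facts.

\begin{lemma}\label{facts}
\begin{enumerate}
\item
If a multitwist preserves a finite set of curves, then its support is disjoint from these curves.
\item
A mapping class which preserves a triple and acts trivially on its span is a multitwist supported in this triple.
\item
Let $\tau$ be an essential properly embedded arc in a compact oriented surface $S$. Suppose that a product of right-handed twists in $\Mod(S)$ fixes $\tau$ up to isotopy relative to its endpoints. Then each of the twisting curves (boundary-parallel ones included) can be isotoped off $\tau$.
\end{enumerate}
\end{lemma}

The first assertion holds because the support of a multitwist is its canonical reduction system \cite{BLM}. In the second one, each curve is preserved with its orientation, and the complement of the triple consists of two pairs of pants. The third one is the right-veering property (cf.~\cite{Sm2,HKM}): a right-handed twist moves every arc weakly to the right at its initial point, and strictly so unless the arc misses the twisting curve.

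For $g\in\Mod(\Sigma)$, consider the quadratic form $Q_g(y):=\langle y,g(y)\rangle$ on $H$. Suppose that $g=t_{d_1}^{k_1}\cdots t_{d_s}^{k_s}$, where the curves $d_j$ may intersect but their classes lie in one Lagrangian subgroup $L$. Then $g$ acts trivially on $L$, and
\begin{equation}\label{additive}
Q_g(y)=\sum_{1\leq j\leq s}k_j\langle y,[d_j]\rangle^2 .
\end{equation}
The three squares associated with a triple are linearly independent. Thus a multitwist $g$ supported in a given triple is determined by $Q_g$.

\subsection{Parabolic elements of the modular group}
Equip $\Z^2$ with a unimodular alternating form. For $v\in\Z^2$, put $T_v(y):=y+\langle y,v\rangle v$, so that $T_{mv}=T_v^{m^2}$. A \emph{slope} is a primitive vector up to sign. We use the same symbol for $T_v$ and for its image in $\PSL_2(\Z)$.

\begin{lemma}\label{cusps}
\begin{enumerate}
\item
Let $\Delta$ be a subgroup of $\PSL_2(\Z)$, let $U$ be a $\Delta$-invariant set of slopes which omits at least one slope, and let $w\colon U\to\Q$ be a $\Delta$-invariant function. Then there is a homomorphism $\Delta\to\Q$ taking the value $k\,w(u)$ on $T_u^k$ whenever $u\in U$ and $T_u^k\in\Delta$.
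\item
Let $\Lambda\subseteq\Z^2$ be a subgroup of prime index $p$. On the stabilizer of $\Lambda$ in $\SL_2(\Z)$ there is a homomorphism $\psi$ to $\Q$ such that, whenever $u$ is a slope and $T_u^k$ stabilizes $\Lambda$,
\begin{equation*}
\psi(T_u^k)=k\ \mbox{ if } u\in\Lambda,
\qquad
\psi(T_u^k)=-k/p\ \mbox{ if } u\notin\Lambda .
\end{equation*}
\item
Suppose that $T_{u_1}^{k_1}\cdots T_{u_s}^{k_s}=T_u^{k_1+\cdots+k_s}$ in $\SL_2(\Z)$, where $u$ and the $u_j$ are slopes and all $k_j>0$. Then $u_j=\pm u$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View the slopes as boundary points of the hyperbolic plane $\mathbb{H}$, and pick a slope $u_0\notin U$. Each $\Delta$-orbit of slopes $u\in U$ with non-trivial stabilizer gives a cusp of the oriented surface $\mathbb{H}/\Delta$. The geodesic from $u$ to $u_0$ projects to a proper path in this surface. This path crosses a small horocycle around the cusp $u$ exactly once, and it misses small horocycles around the other cusps coming from $U$. Hence these horocycles are linearly independent in $H_1(\mathbb{H}/\Delta;\Q)$. We may therefore prescribe arbitrarily the values of a homomorphism $\Delta\to\Q$ on generators of the corresponding stabilizers.

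(2) The stabilizer of $\Lambda$ is conjugate to $\Gamma_0(p)$, which has two cusps. The slopes in $\Lambda$ form a cusp of width $1$, and the other slopes form a cusp of width $p$. Take for $\psi$ the intersection number with a suitably oriented line joining the two cusps.

(3) The mapping class group of a one-holed torus is the braid group $B_3$. The kernel of $B_3\to\SL_2(\Z)$ is generated by the boundary twist, whose exponent sum is $12$. Replace each $T_{u_j}$ and $T_u$ by the Dehn twist of the same slope. The two sides have equal exponent sums, so they are equal in $B_3$. Now apply Lemma \ref{facts}(3) to an essential arc disjoint from the curve of slope $u$.
\end{proof}

\subsection{The stabilizers of one and of two curves}\label{sect-stab}
Let $e$ be an oriented non-separating curve, and let $Y_e$ be the two-holed torus obtained by cutting $\Sigma$ along $e$. Write $\partial_1$ and $\partial_2$ for its boundary components. The stabilizer of the oriented curve $e$ in $\Mod(\Sigma)$ is
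\begin{equation}\label{stabe}
\Mod(Y_e)\big/\langle t_{\partial_1}t_{\partial_2}^{-1}\rangle
\end{equation}
(cf.~\cite[\S 3.6]{FM}). Capping either boundary component with a disc and taking the exponent sum in $B_3$ gives a homomorphism $\Mod(Y_e)\to\Z$. The average of these two homomorphisms descends to a homomorphism $\ell$ from (\ref{stabe}) to $\Q$. For curves disjoint from $e$, we have
\begin{equation}\label{ell}
\ell(t_e)=6,\qquad
\ell(t_d)=1\ \mbox{ ($d\neq e$ non-separating)},\qquad
\ell(t_\sigma)=12\ \mbox{ ($\sigma$ separating)}.
\end{equation}

Next, let $v=\{a,b\}$ consist of two distinct, disjoint, oriented non-separating curves. Cutting along them gives a four-holed sphere $P_v$. By a \emph{curve of $P_v$} we mean a curve of $\Sigma$ disjoint and distinct from $a$ and $b$. These curves are the vertices of the Farey graph, two of them being adjacent when they meet twice. They are parametrized by the slopes. The three classes of slopes modulo $2$ correspond to the three possible homology classes
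\begin{equation*}
0,\qquad \pm([a]+[b]),\qquad \pm([a]-[b]).
\end{equation*}
The stabilizer of $v$ preserves these three types. Hence it acts on the slopes through the level two subgroup $\Delta(2)$ of $\PSL_2(\Z)$. The twists $t_a$ and $t_b$ act trivially, and the twist about a curve of slope $u$ acts as $T_u^2$.

The group $\Delta(2)$ is the fundamental group of a thrice-punctured sphere, with one puncture for each type. We shall use three consequences of this.
\begin{enumerate}
\item[(P1)]
The stabilizer of $v$ has a homomorphism $\eta$ to $\Z$ with $\eta(t_a)=\eta(t_b)=0$ and with $\eta(t_d)=1$, $0$, $-1$ for curves $d$ of $P_v$ of class $0$, $\pm([a]+[b])$, $\pm([a]-[b])$ respectively.
\item[(P2)]
The subgraph $F_v$ of the Farey graph spanned by the non-separating curves of $P_v$ is a tree. Indeed, it is the Bass--Serre tree of the decomposition of $\Delta(2)$ as the free product of two parabolic subgroups.
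\item[(P3)]
The subgroup fixing each of the oriented curves $a$ and $b$ is a central extension of the free group $\Delta(2)$ by $\langle t_a,t_b\rangle\cong\Z^2$. So it has homomorphisms to $\Q$ with arbitrary values on $t_a$ and $t_b$.
\end{enumerate}

\subsection{The tree of cycles}\label{sect-tree}
Fix a primitive class $x\in H$. In genus two, the complex of cycles $\mathcal{B}$ associated with $x$ in \cite{BBM} is the following graph. Its vertices are of two kinds:
\begin{enumerate}
\item
the \emph{roots}, which are the oriented curves $e$ with $[e]=x$;
\item
the \emph{pairs}, which are the sets $v=\{a,b\}$ as in \S\ref{sect-stab} such that $x=m[a]+n[b]$ with $m,n\geq1$. We call $m+n$ the \emph{height} of $v$.
\end{enumerate}
Its edges are the oriented triples $\{a,b,c\}$ such that $\{a,b\}$ is a pair and $[c]=[a]+[b]$. With $m,n$ as above, this edge joins $\{a,b\}$ to $\{a,c\}$ if $m>n$, to $\{b,c\}$ if $m<n$, and to the root $c$ if $m=n=1$. In particular, every edge at a pair $v$ is obtained by adding to $v$ a non-separating curve of $P_v$.

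\begin{theorem}[cf.~\cite{BBM}]\label{bbm}
The complex $\mathcal{B}$ is contractible, that is, it is a tree.
\end{theorem}

The stabilizer of $x$ in $\Mod(\Sigma)$ acts on $\mathcal{B}$ without inversions. By Lemma \ref{facts}(2), the square of an element fixing an edge is a multitwist supported in the corresponding triple.

Let $d$ be a non-separating curve with $[d]\in x^\perp$. Its \emph{level} is the divisibility of the image of $[d]$ in $x^\perp/\Z x\cong\Z^2$, the level being $0$ if this image is zero. A non-separating curve disjoint from a root has level at most $1$. For a pair $v=\{a,b\}$ as above, the curves $a$ and $b$ have levels $n$ and $m$. The curves of $P_v$ of class $\pm([a]+[b])$ have level $|m-n|$, and those of class $\pm([a]-[b])$ have level $m+n$.

\begin{lemma}\label{elliptic}
\begin{enumerate}
\item
A separating curve $\sigma$ is disjoint from exactly one vertex of $\mathcal{B}$. We denote this vertex by $v(\sigma)$.
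\item
Any non-empty set of pairwise disjoint non-separating curves with classes in $x^\perp$ lies in a triple which, suitably oriented, contains a vertex of $\mathcal{B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $\sigma$ cuts $\Sigma$ into two one-holed tori, and $x=x_1+x_2$ accordingly. Each non-zero $x_j$ is a positive multiple of the class of a unique oriented curve of the corresponding torus. These curves (one or two of them) form the required vertex.

(2) If the set has at least two elements, complete it to a triple with span $L$. Then $x\in L^\perp=L$. If it consists of one curve $d$, choose a non-separating curve $d'\neq d$ disjoint from $d$ such that $x$ is a multiple of $[d']$ in $[d]^\perp/\Z[d]$, and complete $\{d,d'\}$ to a triple. In both cases $x$ is an integral combination of the classes of two curves of the triple. The curves with non-zero coefficient form a vertex.
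\end{proof}

\section{Statements of the main results}\label{sect-results}

The closest earlier result concerns algebraic surfaces. Gurjar and Kolte \cite{GK} consider a genus two fibration $X\to C$ of a smooth projective surface with $b_1(X)=b_1(C)+2$. They prove that $\pi_1(X)$ is ``almost isomorphic'' to $\pi_1(C)\times\Z^2$. For Lefschetz fibrations over the sphere, our first theorem requires no complex structure and includes the case $b_1(X)=1$.

\begin{theorem}\label{fmt}
Let $f\colon X\to S^2$ be a non-trivial genus two Lefschetz fibration with $b_1(X)>0$. Then $\pi_1(X)$ is abelian. More precisely,
\begin{equation*}
\pi_1(X)\cong\Z\times A,
\end{equation*}
where $A$ is either a cyclic group (finite or infinite) or $\Z/2\times\Z/2k$ with $k$ odd. In particular, if $b_1(X)\geq2$, then $\pi_1(X)\cong\Z\times\Z$.
\end{theorem}

\begin{remark}
All cyclic groups $A$ occur (cf.~\cite{Ma,OS}). The groups $\Z\times\Z/2\times\Z/2k$ are the only ones in the list which need three generators. We do not discuss their realization.
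\end{remark}

Korkmaz \cite{Ko} introduced the problem of finding the least genus of a Lefschetz fibration with a given fundamental group. Theorem \ref{fmt} gives the following lower bound.

\begin{corollary}
Suppose that the fundamental group of a non-trivial Lefschetz fibration over $S^2$ is not abelian and has infinite abelianization. Then the fibre has genus at least $3$.
\end{corollary}

This applies, for example, to the braid groups $B_n$ with $n\geq3$, to all other non-abelian Artin groups, and to the groups of non-trivial knots.

The commutativity in Theorem \ref{fmt} is a consequence of the next statement, which is our main result. It shows that the complement of a regular fibre already has abelian fundamental group.

\begin{theorem}\label{mt}
Let $c_1,\ldots,c_r$ $(r\geq1)$ be curves of the closed surface $\Sigma$ of genus two such that $t_{c_1}\cdots t_{c_r}=1$. Assume that their classes do not span $H\otimes\Q$. Then the group $G$ defined by \emph{(\ref{defG})} is abelian.
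\end{theorem}

We prove Theorem \ref{mt} in Section \ref{sect-proof} and deduce Theorem \ref{fmt} from it in Section \ref{sect-list}.

\section{Proof of Theorem \ref{mt}}\label{sect-proof}

By assumption, there is a primitive class $x\in H$ orthogonal to all the $[c_i]$. The monodromy group
\begin{equation*}
\Gamma:=\langle t_{c_1},\ldots,t_{c_r}\rangle
\end{equation*}
fixes $x$, and so it acts on the tree $\mathcal{B}$ associated with $x$. We write $\Gamma_v$ for the stabilizer of a vertex $v$, and $\mathcal{V}$ for the union of the $\Gamma$-orbits of $c_1,\ldots,c_r$.

The proof is organized as follows. In \S\ref{sect-central} we study the curves which are central in $G$, and in \S\ref{sect-sep} we locate the separating curves of $\mathcal{V}$. This allows us to modify the tree in \S\ref{sect-modified}. In \S\ref{sect-products} we analyse products taken in a vertex stabilizer of the new tree, and in \S\ref{sect-hurwitz} we show that any relation contains such a product.

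\subsection{Central curves}\label{sect-central}

\begin{definition}
A curve is \emph{central} if the loops freely homotopic to it represent central elements of $G$. A pair $\{a,b\}$ is \emph{central} if both $a$ and $b$ are.
\end{definition}

The twist $t_{c_i}$ changes a loop by inserting conjugates of $c_i^{\pm1}$. Hence $\Gamma$ does not change the conjugacy class in $G$ defined by an oriented curve. In particular, centrality is $\Gamma$-invariant, and all curves of $\mathcal{V}$ are trivial in $G$.

\begin{lemma}\label{central}
\begin{enumerate}
\item
If a pair $v$ is central, then so is every curve of $P_v$.
\item
Let $v$ be a pair and let $\sigma$ be a separating curve of $P_v$ which is trivial in $G$. If some Farey neighbour of $\sigma$ is central, then $v$ is central.
\item
Let $e$ be a central root. There is a subgroup $Z_e$ of $x^\perp$, containing $x$, such that a curve $d$ disjoint from $e$ is central if and only if $[d]\in Z_e$. If $Z_e=x^\perp$, then $G$ is abelian.
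\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\pi_1(P_v)$ is generated by loops freely homotopic to boundary components.

(2) Write $v=\{a,b\}$ and put the base point on $\sigma$. Let $A_1$ and $A_2$ be the images in $G$ of the fundamental groups of the one-holed tori bounded by $\sigma$ which contain $a$ and $b$ respectively. These subgroups generate $G$, and they are abelian because $\sigma$ is trivial in $G$. Thus $a$ and $b$ define elements $\alpha\in A_1$ and $\beta\in A_2$.

A Farey neighbour $c$ of $\sigma$ is the union of two essential arcs, one in each torus, disjoint from $a$ and $b$. Closing these arcs along $\sigma$ gives loops homologous to $\pm a$ and $\pm b$ in the respective tori. Hence $c$ represents $\alpha^{\pm1}\beta^{\pm1}$. If this element is central, then $\beta$ commutes with $A_1$, since $\alpha$ does. As $\beta$ also commutes with $A_2$, it is central, and then so is $\alpha$.

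(3) Choose generators $\alpha,\alpha',\beta,\beta'$ of $\pi_1(\Sigma)$ with $[\alpha,\alpha'][\beta,\beta']=1$, such that $\alpha$ represents $e$ and $\pi_1(Y_e)$ is generated by $\alpha,\beta,\beta'$. Since $\alpha$ is central in $G$, the elements $\beta$ and $\beta'$ commute in $G$. So $\pi_1(Y_e)\to G$ factors through $H_1(Y_e;\Z)\cong x^\perp$. Take for $Z_e$ the preimage of the centre. If $Z_e=x^\perp$, then $G$ is generated by its centre and $\alpha'$, and therefore it is abelian.
\end{proof}

\subsection{The separating vanishing cycles}\label{sect-sep}

Here is the first use of the relation (\ref{relation}).

\begin{proposition}\label{separating}
If $\sigma\in\mathcal{V}$ is separating, then $v(\sigma)$ is a root or a central pair.
\end{proposition}

\begin{proof}
Call a pair \emph{defective} if it is not central and equals $v(\sigma)$ for some separating $\sigma\in\mathcal{V}$. Suppose that defective pairs exist. They form finitely many $\Gamma$-orbits, so their heights have a maximum $h\geq2$.

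Call a curve \emph{weighted} if it is non-separating with class in $x^\perp$, or separating and in $\mathcal{V}$. Define a $\Gamma$-invariant function $w$ on the weighted curves by
\begin{equation*}
w(d):=
\begin{cases}
-1 & \mbox{if $d$ is non-separating, not central, and of level $h$,}\\
\phantom{-}1 & \mbox{if $d$ is separating and $v(d)$ is defective of height $h$,}\\
\phantom{-}0 & \mbox{otherwise.}
\end{cases}
\end{equation*}

\begin{claim}\label{local}
For each vertex $v$ of $\mathcal{B}$, there is a homomorphism $\varphi_v\colon\Gamma_v\to\Q$ such that
\begin{equation}\label{weights}
\varphi_v\Bigl(\prod_d t_d^{k_d}\Bigr)=\sum_d k_d\,w(d)
\end{equation}
for every multitwist in $\Gamma_v$ whose support consists of weighted curves.
\end{claim}

\begin{proof}
By Lemma \ref{facts}(1), only curves disjoint from $v$ are involved. If $v$ is a root, they all have weight zero, and we take $\varphi_v=0$. So let $v=\{a,b\}$ be a pair.

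Assume first that some separating curve of $P_v$ is not in $\mathcal{V}$. Let $M_v$ be the group of all mapping classes fixing $x$ and $v$. There is a homomorphism $\chi\colon M_v\to\Q$ with $\chi(t_a)=w(a)$ and $\chi(t_b)=w(b)$. Indeed, if $v$ has height $2$, then $a$ and $b$ have level $1$ and we take $\chi=0$. Otherwise $[a]$ and $[b]$ have different coefficients in $x$, so $M_v$ cannot exchange them, and (P3) applies. Now use Lemma \ref{cusps}(1), with $\Delta$ the image of $\Gamma_v$ in $\Delta(2)$, with $U$ the set of weighted curves of $P_v$, and with the invariant function $d\mapsto(w(d)-\chi(t_d))/2$. Adding $\chi$ to the resulting homomorphism on $\Gamma_v$ gives $\varphi_v$.

Assume now that all separating curves of $P_v$ are in $\mathcal{V}$. If $v$ is central, then all the weights involved vanish by Lemma \ref{central}(1). If $v$ is not central, then it is defective, and its height is at most $h$. When this height is less than $h$, so are all the levels involved, and the weights vanish again. In these two cases we take $\varphi_v=0$.

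It remains to treat a defective $v$ of height $h$. Every non-separating curve of $P_v$ has a separating Farey neighbour, so by Lemma \ref{central}(2) none of them is central. Thus $w=-1$ on the curves of $P_v$ of class $\pm([a]-[b])$. Moreover $w=1$ on the separating curves of $P_v$. Finally $w=0$ on $a$, on $b$ and on the curves of class $\pm([a]+[b])$, whose levels are less than $h$. We may therefore take for $\varphi_v$ the restriction of the homomorphism $\eta$ of (P1).
\end{proof}

Choose $\varphi_v$ for one vertex in each $\Gamma$-orbit, and transport it to the other vertices by conjugation. As $w$ is invariant, (\ref{weights}) holds at all vertices. The homomorphisms at the two ends of an edge agree on the stabilizer of this edge, since the square of any element of this stabilizer is a multitwist about weighted curves. By the structure theorem for groups acting on trees \cite[Chapter I, \S 5]{Se}, the $\varphi_v$ extend to a homomorphism $\varphi\colon\Gamma\to\Q$.

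By Lemma \ref{elliptic}, each $t_{c_i}$ fixes a vertex. Applying $\varphi$ to (\ref{relation}), we get
\begin{equation*}
w(c_1)+\cdots+w(c_r)=0 .
\end{equation*}
No term is negative, because the $c_i$ are central. At least one term equals $1$, by the definition of $h$. This contradiction proves Proposition \ref{separating}.
\end{proof}

\subsection{The modified tree}\label{sect-modified}

We construct a new tree $\mathcal{T}$ from $\mathcal{B}$ in two steps. First, replace each non-central pair $v$ by a copy of the tree $F_v$ of (P2), whose vertices we write $(v,c)$. An edge of $\mathcal{B}$ at $v$, obtained by adding a curve $c$ to $v$, is reattached at $(v,c)$. Secondly, whenever a root $e$ is adjacent in $\mathcal{B}$ to a non-central pair $v$, contract the edge which now joins $e$ to $(v,e)$. Note that no other edge of $\mathcal{B}$ is attached at $(v,e)$, so distinct roots remain distinct.

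The result $\mathcal{T}$ is a tree on which $\Gamma$ acts without inversions. Its vertices are of three kinds.
\begin{enumerate}
\item[(N)]
The remaining vertices $(v,c)$. An element fixing such a vertex preserves the triple $v\cup\{c\}$.
\item[(C)]
The central pairs $v$. An element fixing an edge at $v$ preserves a triple containing $v$.
\item[(R)]
The roots $e$. An element fixing an edge at $e$ preserves a pair $v=\{a,b\}$ disjoint from $e$, with $[a]+[b]=x$. If $v$ is not central, then the edge comes from $F_v$, and the element also fixes a curve which meets $e$ twice.
\end{enumerate}
The last property is the reason for the modification: no twisting about $e$ can pass through a non-central pair.

\begin{definition}
A \emph{block} is an element $g$ of $\Gamma$ of one of the following forms:
\begin{enumerate}
\item
the twist about a separating curve of $\mathcal{V}$ (a \emph{separating block});
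\item
a non-trivial multitwist about central non-separating curves with classes in $x^\perp$, such that $Q_g$ is positive semidefinite (a \emph{non-separating block}).
\end{enumerate}
\end{definition}

The exponents of a non-separating block need not all be positive. Each $t_{c_i}$ is a block, the set of blocks is invariant under conjugation in $\Gamma$, and the identity is not a block. The form $Q_g$ of a block $g$ vanishes if and only if $g$ is separating.

\begin{lemma}\label{blockelliptic}
Every block fixes a vertex of $\mathcal{T}$.
\end{lemma}

\begin{proof}
For separating blocks this follows from Proposition \ref{separating}. By Lemma \ref{elliptic}(2), a non-separating block is supported in a triple containing a vertex $v$ of $\mathcal{B}$. It fixes $v$. If $v$ is a non-central pair, it also fixes $(v,c)$, where $c$ is the third curve of the triple.
\end{proof}

\subsection{Products of blocks}\label{sect-products}

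The following proposition is the heart of the proof.

\begin{proposition}\label{fusion}
Assume that $G$ is not abelian. Let $g_1,\ldots,g_s$ $(s\geq1)$ be blocks fixing a vertex $z$ of $\mathcal{T}$. If $g:=g_1\cdots g_s$ fixes an edge at $z$, then $g$ is a block.
\end{proposition}

By Lemma \ref{facts}(1), the support of each $g_i$ is disjoint from the curves which define $z$. We distinguish three situations.

\begin{proof}[Proof when $z$ is not a root]
If $z$ is of kind (N), then all the $g_i$ are supported in one triple. So they are non-separating, and $g$ is a multitwist about central curves of this triple. By (\ref{additive}), the form $Q_g=\sum_iQ_{g_i}$ is positive semidefinite and non-zero. Hence $g$ is a block.

Let $z=\{a,b\}$ be of kind (C). The classes of the curves in the supports of the $g_i$ lie in $L:=\Z[a]+\Z[b]$. Thus $g$ acts trivially on $L$, and $Q_g=\sum_iQ_{g_i}$ is positive semidefinite. By Lemma \ref{facts}(2), $g$ is a multitwist supported in a triple containing $z$. The curves of this triple are central by Lemma \ref{central}(1). If $g$ were trivial, then all the $Q_{g_i}$ would vanish, so all the $g_i$ would be separating, and (P1) would give $0=\eta(g)=s$. Therefore $g$ is a block.
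\end{proof}

Now let $z=e$ be a root, and let $\{a,b\}$ be the pair associated in (R) with the edge fixed by $g$. By Lemma \ref{facts}(2), we can write
\begin{equation}\label{square}
g^2=t_e^{m}\,t_a^{k}\,t_b^{l}.
\end{equation}
Moreover, by (R) and Lemma \ref{facts}(1),
\begin{equation}\label{mzero}
m=0\quad\mbox{if the pair $\{a,b\}$ is not central.}
\end{equation}
Each non-separating $g_i$ can be written
\begin{equation*}
g_i=t_e^{m_i}\,t_{a_i}^{k_i}\,t_{b_i}^{l_i},
\end{equation*}
where $\{e,a_i,b_i\}$ is a triple with $[a_i]+[b_i]=x$ and some exponents may be zero. In terms of the independent linear forms $\xi:=\langle\cdot,[a_i]\rangle$ and $\zeta:=\langle\cdot,[b_i]\rangle$, we have
\begin{equation}\label{form}
Q_{g_i}=m_i(\xi+\zeta)^2+k_i\,\xi^2+l_i\,\zeta^2\geq0 .
\end{equation}

\begin{proof}[Proof when $z=e$ is a non-central root]
By Lemma \ref{central}(1), the pair $\{a,b\}$ is not central, so $m=0$. Since the support of a block consists of central curves, all the $m_i$ vanish. Then (\ref{form}) gives $k_i,l_i\geq0$. Thus each $g_i$ is a product of right-handed twists about curves in the interior of $Y_e$. Let $W\in\Mod(Y_e)$ be the product of all these twists, in the given order. By (\ref{stabe}) and (\ref{square}), there is an integer $j$ such that
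\begin{equation}\label{lifted}
W^2\,t_{\partial_2}^{\,j}=t_a^{k}\,t_b^{l}\,t_{\partial_1}^{\,j}.
\end{equation}
Exchanging $\partial_1$ and $\partial_2$ if necessary, we may assume $j\geq0$.

The curves $a$ and $b$ cut $Y_e$ into two pairs of pants. For $q=1,2$, let $\tau_q$ be an essential arc with both endpoints on $\partial_q$, lying in the pair of pants which contains $\partial_q$. The right-hand side of (\ref{lifted}) fixes $\tau_2$, so Lemma \ref{facts}(3) gives $j=0$. Then $W^2$ fixes both $\tau_1$ and $\tau_2$, and by the same lemma all the twisting curves of $W$ miss these arcs. But $Y_e$ cut along $\tau_1\cup\tau_2$ consists of two annuli with cores $a$ and $b$. Hence every $g_i$ is supported in $\{a,b\}$, and we conclude as for a vertex of kind (N).
\end{proof}

\begin{proof}[Proof when $z=e$ is a central root]
For non-separating $g_i$, put $n_i:=k_i+l_i$. Evaluating (\ref{form}) at $(\xi,\zeta)=(1,-1)$ and at $(1,1)$ gives
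\begin{equation}\label{ineq}
n_i\geq0\quad\mbox{and}\quad 4m_i+n_i\geq0 .
\end{equation}
If $n_i=0$, then $Q_{g_i}=(\xi+\zeta)\bigl(m_i(\xi+\zeta)+k_i(\xi-\zeta)\bigr)$. This form is semidefinite only if $k_i=0$, so $g_i$ is then a power of $t_e$. For separating $g_i$, put $n_i:=0$. Finally, set $N:=\sum_in_i$.

Consider the action on $x^\perp/\Z x\cong\Z^2$, and let $u$ and $u_i$ be the slopes defined by $a$ and $a_i$. The block $g_i$ acts as $T_{u_i}^{n_i}$ if $n_i>0$, and trivially otherwise. The element $g^2$ acts as $T_u^{k+l}$.

\begin{claim}\label{slopes}
If $n_i>0$, then $u_i=\pm u$.
\end{claim}

\begin{proof}
Since $G$ is not abelian, Lemma \ref{central}(3) shows that $Z_e/\Z x$ is a proper subgroup of $\Z^2$. So it is contained in a subgroup $\Lambda$ of prime index $p$. If $n_i>0$, then $a_i$ or $b_i$ is in the support of $g_i$ and is central, so $u_i\in\Lambda$. Thus all the $g_i$ stabilize $\Lambda$, and the homomorphism $\psi$ of Lemma \ref{cusps}(2) satisfies
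\begin{equation*}
\psi(T_u^{k+l})=2N .
\end{equation*}

If $u\in\Lambda$, then $k+l=2N$, and the claim follows from Lemma \ref{cusps}(3).

If $u\notin\Lambda$, then $k+l=-2pN$. In this case $a$ is not central, so $m=0$ by (\ref{mzero}). By (\ref{ell}) and (\ref{ineq}), we have $\ell(g_i)=6m_i+n_i\geq-n_i/2$ for non-separating $g_i$, while $\ell(g_i)=12$ for separating $g_i$. Therefore
\begin{equation*}
-2pN=k+l=\ell(g^2)=2\sum_{1\leq i\leq s}\ell(g_i)\geq-N .
\end{equation*}
This forces $N=0$, and there is nothing to prove.
\end{proof}

By Claim \ref{slopes}, the classes of all the curves in the supports of the $g_i$ lie in the span of $\{e,a,b\}$. Hence $g$ acts trivially on this span. By Lemma \ref{facts}(2), it is a multitwist supported in $\{e,a,b\}$, and by (\ref{additive}) the form $Q_g=\sum_iQ_{g_i}$ is positive semidefinite.

If $N>0$, then $u=\pm u_i\in Z_e/\Z x$ for some $i$, so $a$ and $b$ are central. If $N=0$, then $Q_g$ is a multiple of $\langle\cdot,x\rangle^2$, so $g$ is a power of $t_e$. In both cases the support of $g$ consists of central curves. If $g$ were trivial, then all the $g_i$ would be separating, and we would get $0=\ell(g)=12s$. Thus $g$ is a block, and Proposition \ref{fusion} is proved in all cases.
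\end{proof}

\subsection{Relations between elements which fix vertices}\label{sect-hurwitz}

A \emph{Hurwitz move} replaces two consecutive factors $g,g'$ of a product by $gg'g^{-1},g$, or performs the inverse operation. The next lemma is in the spirit of Livn\'e's study of factorizations in $\Z/2*\Z/3$ (cf.~\cite{Mo}). We prove it by the usual method of tracks (cf.~\cite{Du}).

\begin{lemma}\label{hurwitz}
Let $g_1,\ldots,g_n$ $(n\geq2)$ be elements of $\Gamma$, each fixing a vertex of $\mathcal{T}$, such that $g_1\cdots g_n=1$. After Hurwitz moves, there are an integer $s$ with $2\leq s\leq n$ and a vertex $z$ such that $g_1,\ldots,g_s$ fix $z$ and $g_1\cdots g_s$ fixes an edge at $z$.
\end{lemma}

\begin{proof}
Let $D$ be a disc with $n$ holes, based on its outer boundary. Let $\rho\colon\pi_1(D)\to\Gamma$ send a standard system of loops around the holes to $g_1,\ldots,g_n$. By Artin's theorem, a change of standard system amounts to a sequence of Hurwitz moves.

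We construct a $\rho$-equivariant map from the universal cover $\widetilde D$ to $\mathcal{T}$. The image under $\rho$ of each boundary loop fixes a vertex, so we can send the boundary components of $\widetilde D$ equivariantly to vertices. Triangulate $D$. Send the remaining vertices of $\widetilde D$ equivariantly to vertices and the edges to geodesics. Then extend over each triangle in such a way that the preimages of the midpoints of the edges of $\mathcal{T}$ are disjoint arcs joining sides of the triangle. These preimages project to a finite union $C$ of disjoint circles in the interior of $D$.

Let $R$ be a component of $D\setminus C$, joined to the base point by a path. The corresponding lift of $R$ is mapped into one component of the complement of the midpoints, and this component contains a single vertex $z$. Hence $\rho(\pi_1(R))$ fixes $z$. Moreover, a loop of $R$ parallel to an adjacent circle of $C$ is sent to an element fixing an edge at $z$.

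Among the circles of $C$ and the outer boundary of $D$, consider those which enclose at least two holes, and choose an innermost one $\gamma$. Let $s\geq2$ be the number of holes it encloses, and let $R$ be the region just inside $\gamma$. Each of the other boundary circles of $R$ encloses at most one hole. Consequently there is a standard system of $s$ loops around the holes enclosed by $\gamma$ which lie in $R$ and whose product is homotopic to $\gamma$ in $D$. Join $\gamma$ to the base point by an arc outside $\gamma$, and complete these loops to a standard system for $D$ in which they come first. Their images under $\rho$ fix the vertex $z$ associated with $R$. The product of these images fixes an edge at $z$ if $\gamma\subseteq C$, and it is trivial otherwise.
\end{proof}

\subsection{Conclusion}
Suppose that $G$ is not abelian. By (\ref{relation}), the identity is a non-empty product of blocks. Choose such a product $g_1\cdots g_n=1$ with $n$ minimal. Since blocks are non-trivial, $n\geq2$. Hurwitz moves transform blocks into blocks, so by Lemmas \ref{blockelliptic} and \ref{hurwitz} we may assume that $g_1,\ldots,g_s$ satisfy the hypotheses of Proposition \ref{fusion} for some $s\geq2$. Then $g_1\cdots g_s$ is a block, and the identity is a product of $n-s+1$ blocks. As $1\leq n-s+1<n$, this contradicts the choice of $n$. Theorem \ref{mt} is proved.

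\section{Proof of Theorem \ref{fmt}}\label{sect-list}

Since $G$ surjects onto $\pi_1(X)$ and $b_1(X)>0$, the classes of the vanishing cycles do not span $H\otimes\Q$. Choose $x$ as in Section \ref{sect-proof}. By Theorem \ref{mt},
\begin{equation*}
G\cong\Z\times A,\qquad\mbox{where}\quad A:=x^\perp\big/\langle[c_1],\ldots,[c_r]\rangle .
\end{equation*}
An infinite quotient of a group in the list of Theorem \ref{fmt} is again in that list. So it suffices to show that $A$ is cyclic or isomorphic to $\Z/2\times\Z/2k$ with $k$ odd.

Let $y_1,\ldots,y_n$ be the classes of the non-separating vanishing cycles, in their order of appearance. By a theorem of I.~Smith \cite{Sm1}, the monodromy is not contained in the Torelli group, so $n\geq1$. The images $v_i$ of the $y_i$ in $x^\perp/\Z x\cong\Z^2$ satisfy
\begin{equation}\label{sl2}
T_{v_1}\cdots T_{v_n}=1 .
\end{equation}
They are not all zero. Otherwise $y_i=\pm x$ for all $i$, and the left-hand side of (\ref{relation}) would act non-trivially on $H$.

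\begin{claim}\label{index}
The $v_i$ do not all lie in a subgroup $\Lambda\subseteq\Z^2$ of finite index $N\geq6$.
\end{claim}

\begin{proof}
Suppose that they do. The alternating form on $\Lambda$ is $N$ times a unimodular one. Restricting (\ref{sl2}) to $\Lambda$ thus gives a non-empty relation $\prod_iT_{u_i}^{Nk_i}=1$ in $\SL(\Lambda)\cong\SL_2(\Z)$, where the $u_i$ are slopes and $k_i>0$. Let $\Delta\subseteq\PSL_2(\Z)$ be generated by the elements $T_u^N$ for all slopes $u$. The quotient by $\Delta$ is the $(2,3,N)$ triangle group, which is infinite, and the stabilizer of a slope has finite image in it. Hence $\Delta$ has infinitely many orbits of slopes. Lemma \ref{cusps}(1), with $w=1$ on the orbits of the $u_i$, now gives $\sum_iNk_i=0$, which is impossible.
\end{proof}

Assume that $A$ is not cyclic, and let $p$ be any prime such that $A/pA$ has dimension at least $2$. The space $x^\perp/p\,x^\perp$ has dimension $3$ and the $y_i$ are primitive. So they span a line in this space, and $A/pA$ has dimension exactly $2$.

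Suppose that this line is not spanned by $x$. Then $v_i=m_iu_i$, where $m_i$ is prime to $p$ and the slopes $u_i$ all lie in one subgroup of index $p$. Applying the homomorphism $\psi$ of Lemma \ref{cusps}(2) to (\ref{sl2}) gives $\sum_im_i^2=0$, a contradiction. Therefore the line is spanned by $x$, and all the $v_i$ lie in $p\,\Z^2$. By Claim \ref{index}, $p=2$. We may thus write
\begin{equation*}
y_i=x+2z_i\quad\mbox{with } z_i\in x^\perp .
\end{equation*}

It remains to show that $A$ does not surject onto $\Z/4$. Indeed, $A$ will then be finite, with $2$-primary part $\Z/2\times\Z/2$ and with cyclic odd part.

Suppose that $\theta\colon x^\perp\to\Z/4$ is onto and kills all the $y_i$. Then $\theta(x)=-2\theta(z_i)$ for all $i$, so $\theta(x)$ is even. The reduction of $\theta$ modulo $2$ therefore descends to a non-zero homomorphism $\bar\theta\colon\Z^2\to\Z/2$.

If $\theta(x)=0$, then $\bar\theta(v_i/2)=0$ for all $i$. So the $v_i$ lie in the subgroup $2\ker\bar\theta$, which has index $8$. This contradicts Claim \ref{index}.

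If $\theta(x)=2$, then $\bar\theta(v_i/2)=1$ for all $i$. So $v_i=m_iu_i$, where $m_i$ is even and non-zero and $u_i$ belongs to the set $U$ of slopes on which $\bar\theta$ equals $1$. Apply Lemma \ref{cusps}(1) to $\Delta(2)$, to this set $U$ and to $w=1$. Together with (\ref{sl2}), it gives $\sum_im_i^2=0$, which is again a contradiction. This completes the proof of Theorem \ref{fmt}.

\end{document}
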